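\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[A direct proof of the local character expansion]{A direct proof of the local character expansion for mod-$\ell$ representations}
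\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai proved that the lifted character of a mod-$\ell$ representation of a $p$-adic reductive group has a local character expansion, by reducing to Harish-Chandra's theorem on admissible distributions. We give a short proof that quotes neither this theorem, nor Howe's finiteness theorem, nor Kirillov theory. It works for every $p$ and around every semisimple element at which the lifted character is defined, and it shows that the coefficients at the identity are rational. Over $\C$ it reproves the classical expansion.
\end{abstract}

\maketitle

\tableofcontents

\section{The local expansion of a lifted character}

Let $F$ be a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be the group of $F$-points of a connected reductive $F$-group $\bG$, and $\fg$ its Lie algebra. Take a perfect field $C$ of characteristic $\ell\ne p$ that admits a non-trivial character $\psi:F\to C^\times$ with open kernel. Write $W(C)$ for its ring of Witt vectors, $K$ for the fraction field of $W(C)$, and $\psi^\dag:F\to K^\times$ for the Teichm\"uller lift of $\psi$. If $\ell=0$, both $W(C)$ and $K$ mean $C$. Test functions and distributions take values in $K$ unless we say otherwise, and $[S]$ is the indicator function of a set $S$. Haar measures on groups and Lie algebras are scaled to give open pro-$p$ subgroups a volume in $p^\Z$.

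Throughout, $\pi$ is an irreducible admissible $C$-representation of $G$. We recall its lifted character from \cite{Tsa25a}. Call an open compact subgroup $I\subset G$ an {\bf $\ell'$-subgroup} if $\ell$ does not divide the order of any of its finite continuous quotients, and let $G_{\ell'}$ be the union of these subgroups. The restriction $\pi|_I$ is a direct sum of finite-dimensional representations $\rho$. Each $\rho$ is the reduction of a representation $\tilde\rho$ on a free $W(C)$-module, unique up to isomorphism \cite[Propositions 42 and 43]{Ser77}. Put $\pi|_I^\dag=\bigoplus\tilde\rho\otimes K$. By uniqueness, the characters of the various $\pi|_I^\dag$ agree on overlaps. They therefore define a conjugation-invariant distribution $\Theta_\pi^\dag$ on $G_{\ell'}$.

Fix a semisimple $\gamma\in G_{\ell'}$, with centralizer $M=Z_G(\gamma)$, and let $\fm$ be the Lie algebra of $M$. Choose an analytic section $s$ of $G\to G/M$ near the base point $o$, with $s(o)=1$, and set
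\[
\alpha(u,X)=s(u)\,\gamma e^X\,s(u)^{-1}.
\]
Fix open compact neighborhoods $U^0\subset G/M$ of $o$ and $U^1\subset\fm$ of $0$ such that $\alpha$ is an analytic isomorphism from $U^0\times U^1$ onto an open subset of $G$. For a test function $f$ on that subset put
\[
f^\flat(X)=\int_{U^0}f(\alpha(u,X))\,du .
\]
When $\gamma=1$ this is $f\circ\exp$. The Fourier transform of $h\in C_c^\infty(\fm)$ is the function $\hat h(\eta)=\int h(X)\psi^\dag(\langle\eta,X\rangle)\,dX$ on $\fm^*$. Sums over $\cO$ run through the nilpotent $M$-orbits in $\fm^*$, and $\mu_\cO$ is the orbital integral (see Appendix \ref{app:orb}). We prove the following result of Tsai \cite[Corollaries 5 and 6]{Tsa25a}.

\begin{theorem}\label{thm:main}
There are a lattice $U^1_\pi\subset U^1$ and constants $c_\cO\in K$ such that $\alpha(U^0\times U^1_\pi)\subset G_{\ell'}$ and
\[
\Theta_\pi^\dag(f)=\sum_\cO c_\cO\,\mu_\cO\bigl(\widehat{f^\flat}\,\bigr)
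\qquad\text{for all }f\in C_c^\infty(\alpha(U^0\times U^1_\pi)).
\]
If $\gamma=1$, then all $c_\cO$ lie in $\Q$, and $\exp(U_\pi^1)$ may be taken to be an open subgroup of $G$.
\end{theorem}

The proof in \cite{Tsa25a} checks that $\Theta^\dag_\pi$ is admissible, embeds $K$ in $\C$, and applies Harish-Chandra's theorem \cite[Theorem 16.2]{HC99}. It takes rationality from \cite{Var14}. The difficulty thus lies in Harish-Chandra's theorem. Its proof occupies much of \cite{HC99} and rests on Howe's Kirillov theory \cite{How77} and on Howe's finiteness theorem. Vign\'eras and Waldspurger \cite[E.4.4]{VW01} observed that this proof adapts to mod-$\ell$ coefficients; see also \cite[\S4]{Tsa26}. The other approaches we know of \cite{Wal95,DeB02,AK07,Tsa25b} give explicit neighborhoods, but need hypotheses on $p$ or on $\bG$.

Our proof studies one functional $T$, the Fourier transform of the descent of $\Theta_\pi^\dag$ to $\fm$, which is defined on cosets of large lattices. Consider a coset far from the origin. If it points in a non-nilpotent direction, $T$ kills it (Lemma \ref{lem:nonnil}). If it points near a nilpotent direction, conjugation trades it for cosets closer to the origin (Lemma \ref{lem:nil}). By compactness only finitely many cosets are left, and a germ argument deals with those (Lemma \ref{lem:germ}).

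These steps have well-known ancestors. Lemma \ref{lem:span} is the admissibility argument of \cite[Theorem 3]{Tsa25a}, which follows Howe and Harish-Chandra, and Lemma \ref{lem:descent} is Harish-Chandra's descent. Lemma \ref{lem:nonnil} is a form of the fact that characters have nilpotent wave front set; compare \cite{How74,Hei85,AGS15}. Lemma \ref{lem:nil} is a local version of the contraction behind Howe's finiteness theorem \cite{How74,HC99,Kot05}, which reappears in \cite{Wal95,DeB02}. Lemma \ref{lem:germ} uses the argument of Shalika \cite{Sha72} and the homogeneity of his germs.

Our contribution is to see that each step has a short proof when applied directly to $T$, and that nothing else is needed. We never extend the descended character to an invariant distribution on $\fm$, classify representations of compact groups, or use regular orbital integrals. Besides calculus on $p$-adic manifolds and the lifting above, we use only the Jacobson--Morozov theorem and the standard facts in Appendix \ref{app}.

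\section{Descent to the centralizer}

Embed $\bG$ in some $\GL_N$. The form $\langle X,Y\rangle=\tr(XY)$ is non-degenerate on $\fg$, and $\fg$ is the orthogonal direct sum of $\fm$ and $\fq=(\Ad\gamma-1)\fg$. Write $Y_\fm$ for the component of $Y\in\fg$ in $\fm$. We use the form to identify $\fm^*$ with $\fm$. The nilpotent cone $\cN$ is then the set of nilpotent matrices in $\fm$. Conjugation is written as a left superscript. Fix an $\ell'$-subgroup $I$ containing $\gamma$, and an open compact subgroup $J$ with $\pi^J\neq0$.

\begin{lemma}\label{lem:span}
The space $\pi|_I^\dag$ is spanned by vectors each of which is fixed by $I\cap{}^gJ$ for some $g\in G$.
\end{lemma}

\begin{proof}
Being irreducible, $\pi$ is spanned by vectors fixed by conjugates of $J$. Projecting, we see that each summand $\rho$ of $\pi|_I$ is spanned by vectors fixed by groups $I\cap{}^gJ$. These are $\ell'$-subgroups, so by averaging each such vector lifts to a vector of $\tilde\rho$ fixed by the same group. The lifts generate $\tilde\rho$ by Nakayama's lemma.
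\end{proof}

Restricting to an open subgroup of $I$ and projecting to an irreducible constituent recovers \cite[Theorem 3]{Tsa25a}.

\begin{lemma}\label{lem:descent}
There are a lattice $\Omega\subset U^1$ with $\gamma e^\Omega\subset I$ and a distribution $\theta$ on $\Omega$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Theta^\dag_\pi(f)=\theta(f^\flat)$ for all $f\in C_c^\infty(\alpha(U^0\times\Omega))$;
\item $\theta({}^mh)=\theta(h)$ whenever $m\in M$ and both $h$ and ${}^mh$ are supported in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
After left translation and conjugation by $s(u)^{-1}$, the differential of $\alpha$ at $(u,X)$ is
\begin{equation}\label{eq:diff}
(v,X')\longmapsto\bigl(\Ad(\gamma e^X)^{-1}-1\bigr)\bigl(s(u)^{-1}ds(v)\bigr)+\frac{1-e^{-\ad X}}{\ad X}X'.
\end{equation}
This is block triangular with respect to $\fm\subset\fg$. So for a small lattice $\Omega$ we have $\gamma e^\Omega\subset I$, the Jacobian of $\alpha$ on $U^0\times\Omega$ is a constant $\delta\in\Q_{>0}$, and
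\[
G\times\Omega\to G_{\ell'},\qquad (g,X)\mapsto g\gamma e^Xg^{-1}
\]
is a submersion. For $h\in C_c^\infty(\Omega)$ and a compactly supported distribution $\nu$ on $G$, let $\nu\star h$ be the push-forward of $\nu\otimes h\,dX$ along this map. Call $\nu$ smooth if it is a test function times $dg$, and regard $\Theta^\dag_\pi$ as a functional on smooth distributions.

If $\nu$ is smooth then so is $\nu\star h$, because a submersion is locally a projection. The functional $\nu\mapsto\Theta_\pi^\dag(\nu\star h)$ is invariant under left translation, so it is a multiple of the total mass. Define $\theta$ by
\[
\delta\cdot\Theta_\pi^\dag(\nu\star h)=\nu(G)\,\theta(h)\qquad(\nu\text{ smooth}).
\]
Translating $\nu$ on the right by $m^{-1}$ and replacing $h$ by ${}^mh$ leaves $\nu\star h$ unchanged. This gives (ii).

For (i) we may assume $f\circ\alpha=[V]\otimes h$ with $V\subset U^0$ open and compact. Then $f\,dg=\delta\cdot\nu\star h$ for $\nu=s_*([V]\,du)$. Some open compact subgroup fixes $f$ under conjugation, so we may replace $\nu$ by the average of its left translates under that subgroup. Now $\nu$ is smooth, and it still has mass $\meas(V)$. Hence $\Theta^\dag_\pi(f)=\meas(V)\theta(h)=\theta(f^\flat)$.
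\end{proof}

Let $\bM$ be the identity component of $Z_\bG(\gamma)$. A cocharacter $\lambda$ of $\bM$ gives a weight decomposition $\fm=\bigoplus_i\fm_\lambda(i)$ and a parabolic subgroup $P_\lambda$ whose Lie algebra has nilradical $\bigoplus_{i>0}\fm_\lambda(i)$. We fix a lattice $\Lambda\subset\fm$ with the following property (Appendix \ref{app:lattice}):
\begin{equation}\label{eq:adapted}
\parbox{0.8\textwidth}{Every $F$-parabolic subgroup of $\bM$ equals $P_\lambda$ for some $F$-cocharacter $\lambda$ such that $\Lambda=\bigoplus_i\bigl(\Lambda\cap\fm_\lambda(i)\bigr)$.}
\end{equation}
After scaling $\Lambda$, its dual lattice $L=\{X\in\fm\mid\psi(\langle\Lambda,X\rangle)=1\}$ lies in $\Omega$. Put $\Lambda_n=\varpi^{-n}\Lambda$, and let $\cD_n$ be the span of the functions $[\eta+\Lambda_n]$, $\eta\in\fm$. The Fourier transform maps $C_c^\infty(\varpi^nL)$ isomorphically onto $\cD_n$, so we can define
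\[
T:\cD_0\to K,\qquad T(\hat h)=\theta(h).
\]
Call a functional on $\cD_n$ {\bf invariant} if it takes equal values on any two $M$-conjugate functions that both lie in $\cD_n$. By Lemma \ref{lem:descent}, $T$ is invariant, and our task is to show that $T=\sum c_\cO\mu_\cO$ on $\cD_n$ for some $n\geq0$.

\section{Cosets far from the origin}

\begin{lemma}\label{lem:nonnil}
Suppose $\xi\in\fm$ is not nilpotent. Then there is $r\ge0$ such that $\xi+\varpi^r\Lambda$ does not meet $\cN$, and $T$ kills every $\phi\in\cD_r$ that is supported in $\varpi^{-k}(\xi+\varpi^r\Lambda)$ for some $k$.
\end{lemma}

\begin{proof}
Multiplying $\xi$ by a power of $\varpi$, we may assume $\xi\in\Lambda$. Take a lattice $B\subset\fg$ with $\exp(B)\subset J$ and $B_\fm\subset L$, and let $B^\perp=\{\eta\in\fg\mid\psi(\langle\eta,B\rangle)=1\}$. We have $\tr(\xi^i)\ne0$ for some $i\ge1$. The function $\zeta\mapsto\tr(\zeta^i)$ is continuous, homogeneous and $G$-invariant. Hence there is $t\ge0$ such that $\xi+\varpi^t\Lambda$ does not meet $\cN$ and, for all large $k$,
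\begin{equation}\label{eq:sep}
\xi\notin\varpi^tB^\perp+\varpi^k\cdot{}^gB^\perp\qquad\text{for all }g\in G.
\end{equation}

Let $\beta$ be the second component of $\alpha^{-1}$. By \eqref{eq:diff}, the derivative of $Y\mapsto\beta(\gamma e^Y)$ at $0$ is $Y\mapsto Y_\fm$. Analytic maps are strictly differentiable. So $\gamma$ has an open compact neighborhood $U=\alpha(V\times\varpi^nL)\subset I$, with $n\geq 0$, such that for all large $k$,
\begin{equation}\label{eq:strict}
Ue^Y=U\quad\text{and}\quad\beta(ye^Y)\in\beta(y)+Y_\fm+\varpi^kL
\qquad(y\in U,\ Y\in\varpi^{k-t}B).
\end{equation}
Choose $r\ge\max(t,n)$ such that \eqref{eq:sep} and \eqref{eq:strict} hold for all $k\ge r$.

Let $\phi=\hat h$ be as in the statement, and suppose that $T(\phi)\ne0$. Put $\eta=\varpi^{-k}\xi$. The coset $\eta+\Lambda_{k-r}$ supports a non-zero element of $\cD_r$, so $k\ge2r$. By Fourier inversion, $h$ is supported in $\varpi^rL$ and
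\[
h(X+X')=\psi^\dag(-\langle\eta,X'\rangle)\,h(X)\qquad(X'\in\varpi^{k-r}L).
\]
Let $f$ be $h\circ\beta$ on $U$ and zero elsewhere. Then $\Theta^\dag_\pi(f)=\meas(V)T(\phi)\ne0$, so the operator $A=\pi|_I^\dag(f)$ is non-zero. Since $\eta$ is orthogonal to $\fq$ and $\psi(\langle\eta,\varpi^kL\rangle)=1$, we get from \eqref{eq:strict} that $f(ye^Y)=\psi^\dag(-\langle\eta,Y\rangle)f(y)$ for all $y\in I$ and $Y\in\varpi^{k-t}B$. Therefore
\[
A\circ\pi|_I^\dag(e^Y)=\psi^\dag(\langle\eta,Y\rangle)\,A\qquad(Y\in\varpi^{k-t}B).
\]
By Lemma \ref{lem:span}, $Av\ne0$ for a vector $v$ fixed by some $I\cap{}^gJ$. Applying the last identity to $v$ shows that $\psi^\dag(\langle\eta,\cdot\rangle)$ is trivial on $\varpi^{k-t}B\cap{}^gB$. This means that $\eta\in\varpi^{t-k}B^\perp+{}^gB^\perp$, contrary to \eqref{eq:sep}.
\end{proof}

\begin{lemma}\label{lem:nil}
Suppose $\xi\in\Lambda$ is nilpotent. Then there is $r\ge0$ with the following property. If $k\ge n+r$ and $D$ is an invariant functional on $\cD_n$ that kills the functions supported in $\Lambda_{k-1}$, then $D([\eta+\Lambda_n])=0$ for all $\eta\in\varpi^{-k}(\xi+\varpi^r\Lambda)$.
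\end{lemma}

\begin{proof}
The Jacobson--Morozov theorem gives a grading of $\fm$ by a cocharacter for which $\xi$ has degree $2$ and the image of $\ad\xi$ contains all positive degrees. (For $\xi=0$ take the trivial grading.) So some parabolic subgroup of $\bM$ has a nilradical $\fu$ with $\xi\in\fu\subset[\fm,\xi]$. Write this parabolic as $P_\lambda$ with $\lambda$ as in \eqref{eq:adapted}, and put
\[
a=\lambda(\varpi),\qquad\Lambda'=\Lambda+{}^{a^{-1}}\Lambda .
\]
As $a$ acts on $\fm_\lambda(i)$ by $\varpi^i$, we have ${}^a\xi\in\varpi\Lambda$ and $\Lambda'\subset\Lambda+\fu$. In particular $\Lambda'/\Lambda$ has a system of representatives of the form $[X_1,\xi],\dots,[X_d,\xi]$ with $X_j\in\fm$.

Choose $r$ so large that $\varpi^r\cdot{}^a\Lambda'\subset\varpi\Lambda$, that $[X_j,\varpi^r\Lambda]\subset\Lambda$ for all $j$, and that for all $j$ and all $i\ge r$ the element $\exp(\varpi^iX_j)\in M$ is defined, preserves $\Lambda$, and satisfies
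\[
\bigl(\Ad\exp(\varpi^iX_j)-1-\varpi^i\ad X_j\bigr)\Lambda\subset\varpi^i\Lambda .
\]
Taking $i=k-n$, we find that
\[
\Ad\exp(\varpi^{k-n}X_j)\,(\eta+\Lambda_n)=\eta+\varpi^{-n}[X_j,\xi]+\Lambda_n .
\]
Thus $S=\eta+\varpi^{-n}\Lambda'$ is a disjoint union of $d$ cosets of $\Lambda_n$, all conjugate to $\eta+\Lambda_n$. The set ${}^aS$ is also a union of cosets of $\Lambda_n$, because ${}^a\Lambda'\supset\Lambda$. Moreover ${}^aS\subset\varpi^{-k}({}^a\xi+\varpi^r\cdot{}^a\Lambda')\subset\Lambda_{k-1}$. Hence
\[
d\cdot D([\eta+\Lambda_n])=D([S])=D([{}^aS])=0.\qedhere
\]
\end{proof}

\section{Germs and homogeneity}

For $\phi\in C_c^\infty(\fm)$ put $\phi_j(\eta)=\phi(\varpi^{2j}\eta)$. Any given $\cD_n$ contains $\phi_j$ for all large $j$.

\begin{lemma}\label{lem:germ}
There are constants $c_\cO\in K$ such that for each $\phi\in C_c^\infty(\fm)$,
\[
T(\phi_j)=\sum_\cO c_\cO\,\mu_\cO(\phi_j)\qquad\text{for all large }j.
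\]
\end{lemma}

\begin{proof}
Let $E$ be the space of sequences in $K$ modulo those that are eventually zero. Then $\tau(\phi)=(T(\phi_j))_{j\gg0}$ defines an $M$-invariant linear map $\tau:C_c^\infty(\fm)\to E$. A function that vanishes on $\cN$ is a finite sum of functions supported in sets $\xi+\varpi^r\Lambda$ as in Lemma \ref{lem:nonnil}, so $\tau$ kills it. By Lemma \ref{lem:basis} there are unique $\sigma_\cO\in E$ with
\[
\tau(\phi)=\sum_\cO\mu_\cO(\phi)\,\sigma_\cO\qquad\text{for all }\phi .
\]
Now $\tau(\phi_1)$ is the shift of $\tau(\phi)$, while $\mu_\cO(\phi_1)=q^{\dim\cO}\mu_\cO(\phi)$. By uniqueness, the shift of $\sigma_\cO$ is $q^{\dim\cO}\sigma_\cO$. So the $j$-th term of $\sigma_\cO$ is eventually $c_\cO q^{j\dim\cO}$ for a constant $c_\cO$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=T-\sum c_\cO\mu_\cO$, an invariant functional on $\cD_0$. Lemma \ref{lem:nonnil} or Lemma \ref{lem:nil} attaches an integer $r(\xi)$ to each $\xi\in\Lambda$. Cover $\Lambda$ by finitely many of the sets $\xi+\varpi^{r(\xi)}\Lambda$, and let $R$ be the largest $r(\xi)$ that occurs. Apply Lemma \ref{lem:germ} to the finitely many functions $[\zeta+\Lambda]$ with $\zeta\in\Lambda_R$. It shows that for every large even $n\ge R$, the functional $D$ kills the elements of $\cD_n$ supported in $\Lambda_{n+R}$. Fix such an $n$.

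We prove by induction on $k\ge n+R$ that $D([\eta+\Lambda_n])=0$ for all $\eta\in\Lambda_k$. The case $k=n+R$ has just been treated. Let $k>n+R$, and let $\xi+\varpi^r\Lambda$ be a member of the cover that contains $\varpi^k\eta$. If $\xi$ is nilpotent, Lemma \ref{lem:nil} and the induction hypothesis give the claim. If not, then $[\eta+\Lambda_n]$ lies in $\cD_r$ and is supported in $\varpi^{-k}(\xi+\varpi^r\Lambda)$. By Lemma \ref{lem:nonnil} it is killed by $T$ and by every $\mu_\cO$. Thus $D=0$ on $\cD_n$, and by Lemma \ref{lem:descent} the expansion holds with $U^1_\pi=\varpi^nL$.

Finally let $\gamma=1$. By the Campbell--Hausdorff formula there is a constant $b$ such that, for all large $n$, the set $\exp(\varpi^nL)$ is an open pro-$p$ subgroup and
\[
\log(e^Xe^{X'})-X-X'\in\varpi^{2n-b}L\qquad(X,X'\in\varpi^nL).
\]
Take $\phi=[\xi+\Lambda_i]$ with $\xi\in\fg$ and $i\in\Z$. For large $j$ it follows that $\chi=\psi^\dag(\langle\varpi^{-2j}\xi,\log(\cdot)\rangle)$ is a character of $H=\exp(\varpi^{i+2j}L)$. Moreover $\phi_j$ is the Fourier transform of a rational multiple of $\chi^{-1}\circ\exp$, extended by zero. So $T(\phi_j)$ is a rational multiple of the multiplicity of $\chi$ in $\pi|_H^\dag$. By linearity, $T(\phi_j)\in\Q$ for every $\Q$-valued $\phi$ and all large $j$. By Lemma \ref{lem:basis} we may choose such a $\phi$ with $\mu_\cO(\phi)=1$ and $\mu_{\cO'}(\phi)=0$ for $\cO'\ne\cO$. Then $c_\cO q^{j\dim\cO}=T(\phi_j)\in\Q$.
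\end{proof}

\begin{remark}
Irreducibility was used only to know that $\pi^J$ generates $\pi$, so the theorem holds for all finitely generated admissible representations. When $\ell=0$ nothing has to be lifted. We may then replace $I$ and $G_{\ell'}$ by $G$, and let $\gamma$ be any semisimple element. For $C=\C$ this proves the expansion of Howe and Harish-Chandra as an identity of distributions.
\end{remark}

\begin{remark}
The characteristic zero applications in \cite[\S3, \S4]{Tsa25a}, to dimensions of fixed subspaces and to degenerate Whittaker models, take Theorem \ref{thm:main} as their input. Our argument does not give the explicit neighborhood of \cite[\S2]{Tsa25a}, which is a separate refinement under the hypotheses of \cite{DeB02}.
\end{remark}

\appendix
\section{Standard facts}\label{app}

\subsection{Nilpotent orbital integrals}\label{app:orb}
We use the following classical facts; see \cite{Ran72,Kot05}. The set $\cN$ is a finite union of $M$-orbits. Each orbit $\cO$ is locally closed, and $\overline\cO\smallsetminus\cO$ is a union of orbits of smaller dimension. The symplectic form on $\cO$ defines an invariant measure, which by the theorem of Deligne and Ranga Rao is finite on bounded sets. The resulting complex distribution $\mu_\cO$ on $\fm$ satisfies
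\begin{equation}\label{eq:hom}
\mu_\cO(\phi_1)=q^{\dim\cO}\mu_\cO(\phi).
\end{equation}
These facts pass from $\bM(F)$ to $M$, in which it has finite index. We may use any normalization in which open compact subsets of $\cO$ have rational volume, for instance that of \cite{Var14,Tsa25a}.

The rationality in the next lemma is due to Assem \cite{Ass96}, and we reproduce its proof from \cite[Appendix A]{Tsa25a}.

\begin{lemma}\label{lem:basis}
The $\mu_\cO$ are linearly independent and take rational values on $\Q$-valued test functions, so they extend to $K$-valued ones. Let $\tau$ be an $M$-invariant linear map from $C_c^\infty(\fm)$ to a $K$-vector space $E$ that kills the functions vanishing on $\cN$. Then $\tau=\sum_\cO\mu_\cO(\cdot)\,\sigma_\cO$ for unique $\sigma_\cO\in E$.
\end{lemma}

\begin{proof}
For independence, test a linear relation near a point of an orbit of largest dimension occurring in it. Next, over any field of characteristic zero, the $M$-coinvariants of $C_c^\infty(\cO)$ have dimension at most one. Filter a closed invariant subset $\cN'\subset\cN$ by the dimension of orbits. We see that the dimension of the coinvariants of $C_c^\infty(\cN')$ is at most the number of orbits in $\cN'$. Hence the $\mu_\cO$ with $\cO\subset\cN'$ form a basis of the invariant complex distributions supported on $\cN'$.

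Let $P:\C\to\Q$ be a $\Q$-linear projection. The functional $\mu_\cO-P\circ\mu_\cO$ on $\Q$-valued test functions extends to an invariant complex distribution supported on $\overline\cO\smallsetminus\cO$. It is therefore a combination of $\mu_{\cO'}$ with $\dim\cO'<\dim\cO$. It also scales by $q^{\dim\cO}$ as in \eqref{eq:hom}, so it is zero. This proves rationality.

By the dimension count, the $\mu_\cO$ are now a basis of the dual of the coinvariants of $C_c^\infty(\cN)$ over $K$. The map $\tau$ factors through these coinvariants, which gives the last assertion.
\end{proof}

\subsection{The lattice $\Lambda$}\label{app:lattice}
If $\bM=\GL_N$, the lattice of integral matrices satisfies \eqref{eq:adapted}. In general, let $\mathbb S$ be a maximal split torus of $\bM$, and $P_0$ a minimal parabolic subgroup containing it. Let $M_x\subset\bM(F)$ be the fixer of a special point in the apartment of $\mathbb S$. We need two facts from Bruhat--Tits theory \cite[\S\S3.3--3.5]{Tit79}. First, $\bM(F)=M_x\,P_0(F)$. Second, $M_x$ is the group of integral points of a smooth integral model of $\bM$ that contains the split model of $\mathbb S$.

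Let $\Lambda$ be the Lie algebra of this model. It is stable under $M_x$, and it is the direct sum of its intersections with the weight spaces of $\mathbb S$. Every $F$-parabolic subgroup is $M_x$-conjugate to one containing $P_0$, and the latter is $P_\lambda$ for a cocharacter $\lambda$ of $\mathbb S$. This proves \eqref{eq:adapted}.

\begin{thebibliography}{Tsa25b}

\bibitem[AGS15]{AGS15} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{$\mathfrak z$-finite distributions on $p$-adic groups}, with an appendix by A. Kemarsky, Adv. Math. \textbf{285} (2015); arXiv:1405.2540.

\bibitem[AK07]{AK07} J. D. Adler and J. Korman, \emph{The local character expansion near a tame, semisimple element}, Amer. J. Math. \textbf{129} (2007), 381--403.

\bibitem[Ass96]{Ass96} M. Assem, \emph{A note on rationality of orbital integrals on a $p$-adic group}, Manuscripta Math. \textbf{89} (1996), 267--279.

\bibitem[DeB02]{DeB02} S. DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 391--422.

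\bibitem[HC99]{HC99} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, with a preface and notes by S. DeBacker and P. J. Sally, Jr., University Lecture Series 16, Amer. Math. Soc., 1999.

\bibitem[Hei85]{Hei85} D. B. Heifetz, \emph{$p$-adic oscillatory integrals and wave front sets}, Pacific J. Math. \textbf{116} (1985), 285--305.

\bibitem[How74]{How74} R. Howe, \emph{The Fourier transform and germs of characters (case of $\mathrm{Gl}_n$ over a $p$-adic field)}, Math. Ann. \textbf{208} (1974), 305--322.

\bibitem[How77]{How77} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem[Kot05]{Kot05} R. E. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 393--522.

\bibitem[Ran72]{Ran72} R. Ranga Rao, \emph{Orbital integrals in reductive groups}, Ann. of Math. (2) \textbf{96} (1972), 505--510.

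\bibitem[Ser77]{Ser77} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[Sha72]{Sha72} J. A. Shalika, \emph{A theorem on semi-simple $\mathcal P$-adic groups}, Ann. of Math. (2) \textbf{95} (1972), 226--242.

\bibitem[Tit79]{Tit79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Tsa25a]{Tsa25a} C.-C. Tsai, \emph{Local characters of mod-$\ell$ representations of a $p$-adic reductive group}, arXiv:2510.20509.

\bibitem[Tsa25b]{Tsa25b} C.-C. Tsai, \emph{Local character expansion for mod-$\ell$ representations}, arXiv:2510.20510.

\bibitem[Tsa26]{Tsa26} C.-C. Tsai, \emph{On local integrability results for $p$-adic reductive groups}, arXiv:2604.15079.

\bibitem[Var14]{Var14} S. Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic $2$}, Math. Z. \textbf{277} (2014), 1027--1048.

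\bibitem[VW01]{VW01} M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Premiers r\'eguliers de l'analyse harmonique mod $\ell$ d'un groupe r\'eductif $p$-adique}, J. Reine Angew. Math. \textbf{535} (2001), 165--205.

\bibitem[Wal95]{Wal95} J.-L. Waldspurger, \emph{Homog\'en\'eit\'e de certaines distributions sur les groupes $p$-adiques}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 25--72.

\end{thebibliography}

\end{document}
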